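\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem*{example*}{Example}

\newcommand{\distr}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\Ind}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dive}{div}
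\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Distance bounds and diameter rigidity for 3-Sasakian manifolds]{Sharp sub-Riemannian distance bounds and diameter rigidity for 3-Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On any complete $3$-Sasakian manifold of dimension $4d+3$, with $d\geq 1$, we prove that the sub-Riemannian distance $\dist$ and the Riemannian distance $\dist_g$ satisfy
\[
\dist^2\leq \dist_g\,(2\pi-\dist_g).
\]
Equality holds along the fibers of the quaternionic Hopf fibration. In particular the sub-Riemannian diameter is at most $\pi$ also in dimension seven, which answers a question of Rizzi and Silveira. Only the round sphere has diameter $\pi$, and all other structures satisfy $\diam^2<\pi^2-1/(d+1)$.

The same method gives the sharp bound for the cut time, a sub-Laplacian comparison theorem and the sharp measure contraction property $\mathrm{MCP}(0,4d+9)$. None of these results requires a curvature assumption.
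\end{abstract}

\maketitle

\section{Introduction and results}\label{s:intro}

\subsection{3-Sasakian structures and their two distances}
A connected Riemannian manifold $(M,g)$ of dimension $4d+3$, with $d\geq1$, is \emph{$3$-Sasakian} if its metric cone is hyperk\"ahler. The three complex structures of the cone induce Sasakian structures $(\phi_\alpha,\xi_\alpha,\eta_\alpha,g)$ on $M$, for $\alpha=I,J,K$. We use the conventions of \cite{Blair,RS}, recalled in Section~\ref{s:index}. Identifying $\R^3$ with the imaginary quaternions, we write
\[
\xi_x=\sum_\alpha x_\alpha\xi_\alpha,\qquad \eta_x=\sum_\alpha x_\alpha\eta_\alpha,\qquad \phi_x=\sum_\alpha x_\alpha\phi_\alpha,\qquad x\in\R^3.
\]

Throughout the paper $(M,g)$ is complete. Since $\Ric=(4d+2)g$, Myers' theorem shows that $M$ is compact and that the Riemannian distance satisfies $\dist_g\leq\pi$. The Reeb fields $\xi_\alpha$ generate an isometric right action of the group $\Sph^3$ of unit quaternions, in which $q\mapsto q\cdot e^{tx}$ is the flow of $\xi_x$. We call its orbits the \emph{leaves}.

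The orthogonal complement of the leaves is the \emph{horizontal distribution} $\distr=\bigcap_\alpha\ker\eta_\alpha$. The \emph{sub-Riemannian distance} $\dist(p,q)$ is the least length of a curve tangent to $\distr$ joining $p$ with $q$. It is continuous, and $\dist\geq\dist_g$. We set $r_p=\dist(p,\cdot)$, and $\diam(M)$ always denotes the diameter for $\dist$.

The distribution $\distr$ is fat, so that every non-constant minimizer is a normal geodesic. A unit-speed normal geodesic solves
\begin{equation}\label{eq:geodesic}
\nabla_{\gamma'}\gamma'=2\phi_v\gamma',
\end{equation}
where $\nabla$ is the Levi-Civita connection and $v\in\R^3$ is constant \cite[Sections 5 and 6]{RS}. The components of $v$ are the values of the covector of $\gamma$ on the Reeb fields, and we call $v$ the \emph{vertical momentum}.

\begin{example*}
On the unit sphere $\Sph^{4d+3}\subset\mathbb{H}^{d+1}$ the leaves are the fibers of the quaternionic Hopf fibration $\Sph^{4d+3}\to\mathbb{HP}^d$. Two points of one fiber at Riemannian distance $\theta\in[0,\pi]$ are at sub-Riemannian distance $\sqrt{\theta(2\pi-\theta)}$, and the diameter is $\pi$. See \cite{BW}, and \cite{CMV} for the complex Hopf fibration.
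\end{example*}

\subsection{Sharp distance and diameter bounds}
Rizzi and Silveira proved that $\diam(M)\leq\pi$ when $d>1$ \cite[Corollary 9]{RS}. For $d=1$ they obtained this bound under the hypothesis
\begin{equation}\label{eq:sec}
\Sec(X,\phi_xX)\geq -\kappa\qquad\text{for all non-zero } X\in\distr,\ x\in\R^3,
\end{equation}
with $\kappa=1$ \cite[Proposition 11]{RS}, and they asked whether it holds for every $3$-Sasakian manifold. Our main result gives a positive answer. It also replaces the diameter bound, in all dimensions, with a sharp bound for each pair of points.

\begin{theorem}[Distance comparison]\label{t:main}
Let $M$ be a complete $3$-Sasakian manifold of dimension $4d+3$, with $d\geq1$. Then, for all $p,q\in M$,
\begin{equation}\label{eq:main}
\dist(p,q)^2\leq \dist_g(p,q)\big(2\pi-\dist_g(p,q)\big)=\pi^2-\big(\pi-\dist_g(p,q)\big)^2 .
\end{equation}
In particular $\diam(M)\leq\pi$.
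\end{theorem}

By the example above, \eqref{eq:main} is optimal for every $d$ and every value of $\dist_g\in[0,\pi]$.

\begin{rmk}\label{r:betti}
There is no $\kappa$ for which \eqref{eq:sec} holds on all complete $3$-Sasakian $7$-manifolds. When $d=1$, every horizontal plane has the form $X\wedge\phi_xX$. Hence \eqref{eq:sec} and the identities \eqref{eq:curv} below bound the whole curvature tensor in terms of $\kappa$. Since $\dist_g\leq\pi$, Gromov's theorem \cite{Gromov} then bounds the Betti numbers. But there are compact $3$-Sasakian $7$-manifolds with arbitrary second Betti number \cite{BGMR}.
\end{rmk}

\subsection{Cut time}
Theorem~\ref{t:main} is proved together with an estimate for the variation of the distance along a leaf.

\begin{theorem}[Leafwise estimate and cut time]\label{t:cut}
Let $M$ be a complete $3$-Sasakian manifold of dimension $4d+3$, with $d\geq1$. For any $p\in M$, the function $\psi_p=\sqrt{\pi^2-r_p^2}$ satisfies
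\begin{equation}\label{eq:lip}
|\psi_p(q\cdot e^x)-\psi_p(q)|\leq|x|,\qquad q\in M,\quad x\in\R^3.
\end{equation}
Moreover, a minimizing unit-speed geodesic with vertical momentum $v$ has length at most $\pi/\sqrt{1+|v|^2}$.
\end{theorem}

For $d>1$ the last assertion is known, as there is a conjugate point within that length \cite[Corollary 10]{RS}. For $d=1$ we bound the cut time, and make no such claim about conjugate points.

\subsection{Rigidity and diameter gap}
If $\dist(p,q)=\pi$, then \eqref{eq:main} forces $\dist_g(p,q)=\pi$, and $M$ is the unit sphere by Cheng's maximal diameter theorem \cite{Cheng}. In fact the value $\pi$ is isolated.

\begin{theorem}[Rigidity and gap]\label{t:gap}
Let $M$ be a complete $3$-Sasakian manifold of dimension $4d+3$, with $d\geq1$.
\begin{itemize}
\item[(i)] If $(M,g)$ is isometric to the unit sphere, then $\diam(M)=\pi$. Otherwise
\[
\diam(M)^2<\pi^2-\frac1{d+1}.
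\]
\item[(ii)] If $q\in M$ has non-trivial stabilizer in $\Sph^3$, then $\dist(p,q)\leq(3/4)^{1/4}\pi$ for all $p\in M$. In particular $\diam(M)\leq(3/4)^{1/4}\pi$ when the action factors through $\mathrm{SO}(3)$.
\end{itemize}
\end{theorem}

\subsection{Sub-Laplacian and measure contraction}
Let $\vol$ be the Riemannian measure, which is a constant multiple of Popp's measure \cite[Section 5]{RS}. The \emph{sub-Laplacian} is $\Delta=\dive_{\vol}\circ\grad$, where $\grad$ is the horizontal part of the gradient. Let $\Sigma_p$ be the largest open subset of $M\setminus\{p\}$ on which $r_p$ is smooth. As for any complete fat structure, $\Sigma_p$ has full measure and contains the interior points of all minimizers starting at $p$, see \cite{ABB,Rifford}.

\begin{theorem}[Sub-Laplacian comparison]\label{t:lapl}
Let $M$ be a complete $3$-Sasakian manifold of dimension $4d+3$, with $d\geq1$. For any $p\in M$ we have, on $\Sigma_p$,
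\[
\Delta r_p\leq(4d-4)\cot r_p+\frac{12}{r_p}-\frac65\,r_p\leq\frac{4d+8}{r_p}.
\]
\end{theorem}

\begin{corollary}\label{c:mcp}
Any complete $3$-Sasakian manifold of dimension $4d+3$ satisfies $\mathrm{MCP}(0,4d+9)$. That is, for all $p\in M$, all Borel sets $A\subset M$ and all $t\in(0,1]$,
\[
\vol(A_t)\geq t^{4d+9}\vol(A),
\]
where $A_t$ is the set of $t$-intermediate points of minimizers from $p$ to $A$.
\end{corollary}

Barilari and Rizzi \cite{BR-BE} proved Corollary~\ref{c:mcp}, and the bound $\Delta r_p\leq(4d+8)/r_p$, assuming \eqref{eq:sec} with $\kappa=9$. This is a genuine restriction, by Remark~\ref{r:betti}. The exponent $4d+9$ is the geodesic dimension, and it cannot be lowered \cite{BR-BE}.

\subsection*{Open problem}
We do not expect the constants of Theorem~\ref{t:gap} to be optimal. Theorem~\ref{t:main} and the example above show that $\mathbb{RP}^{4d+3}$ has diameter $\sqrt3\pi/2$. Is this the largest diameter of a complete $3$-Sasakian manifold other than the unit sphere?

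\subsection{Comparison with the literature}
The diameter bound of \cite{RS} for $d>1$ comes from the $4d-4$ horizontal directions orthogonal to $\gamma',\phi_I\gamma',\phi_J\gamma',\phi_K\gamma'$, which are absent when $d=1$. It was extended by Barilari and Ivanov \cite{BI} to quaternionic contact manifolds of dimension greater than seven, and by Baudoin, Grong, Rizzi and Vega-Molino \cite{BGRV} to H-type structures. As far as we know, the seven-dimensional question has remained open, and neither \eqref{eq:main} nor Theorem~\ref{t:gap} was known in any dimension.

Global bounds of the form $\dist\leq A\,\dist_g+B\sqrt{\dist_g}$, with constants depending on the dimension, were proved by Baudoin and Bonnefont \cite{BB} for the contact distribution of a Sasakian manifold with non-negative Tanaka--Webster Ricci curvature. See also \cite{BBGM}. Those proofs rely on heat kernel estimates.

We work instead with the second variation of length. Index forms have been used for sub-Riemannian comparison in \cite{Rumin,BGKT,BGRV}, among others, and Section~\ref{s:index} is a version of that technique. In the directions $\phi_\alpha\gamma'$ only the trace of the curvature is known, by an identity of Tanno \cite{Tanno}. These directions do not play the same role when $v\neq0$, and the traced Riccati equation of \cite{RS} retains a sectional curvature term. This is the origin of \eqref{eq:sec}.

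Two steps remove that hypothesis. First, we use four test fields in these three directions, chosen so that the unknown curvature cancels at each time. This gives a sharp concavity estimate for $r_p$ along the leaves, in the direction of its leafwise gradient. Second, we integrate this estimate by a maximum principle on a whole leaf. The second step is modelled on comparison with cones for the infinity Laplacian \cite{CEG}.

For Theorem~\ref{t:gap}(i) we combine Theorem~\ref{t:main} with Cheng's eigenvalue comparison and a known spectral gap. The latter follows from work of Conlon--Hein and Hein--Sun \cite{CH,HS}, and is stated and strengthened by Nagy and Semmelmann \cite{NS}.

\subsection*{Structure of the paper}
Section~\ref{s:index} contains the index inequality and the computation of the index form. In Section~\ref{s:balanced} we construct the test fields and deduce two Hessian estimates. The results stated above are proved in Section~\ref{s:proofs}.

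\section{Second variation and index form}\label{s:index}

\subsection{Structure identities}
We refer to \cite{Blair} and \cite[Section 5]{RS} for the following facts. The $\xi_\alpha$ are orthonormal Killing fields, $\eta_x=g(\xi_x,\cdot)$, and $\phi_x$ is skew-symmetric and preserves $\distr$. For $x,y\in\R^3$, tangent vectors $X,Y$, and $Z\in\distr$,
\begin{gather}
\nabla_X\xi_x=-\phi_xX,\quad (\nabla_X\phi_x)Y=g(X,Y)\xi_x-\eta_x(Y)X,\quad d\eta_x(X,Y)=2g(X,\phi_xY),\label{eq:sas}\\
\phi_x\xi_y=\xi_{x\times y},\qquad \phi_x\phi_yZ=\phi_{x\times y}Z-(x\cdot y)Z.\label{eq:quat}
\end{gather}
If $T\in\distr$ is a unit vector, the seven vectors $T,\phi_\alpha T,\xi_\alpha$ are orthonormal. With the notation $R(X,Y,Z,W)=g(R(X,Y)Z,W)$ for the Riemann tensor, we have
\begin{equation}\label{eq:curv}
R(X,Y)\xi_x=\eta_x(Y)X-\eta_x(X)Y,\qquad \sum_\alpha R(\phi_\alpha T,T,T,\phi_\alpha T)=3.
\end{equation}
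The second formula is Tanno's identity \cite[Proposition 3.2]{Tanno}.

The leaves are compact and totally geodesic. The map $k\mapsto q\cdot k$ is a Riemannian covering from the unit sphere $\Sph^3$ onto the leaf of $q$.

\subsection{Horizontal correction of curves}
We regard $\eta=(\eta_I,\eta_J,\eta_K)$ as a one-form with values in the imaginary quaternions. For smooth curves $c$ in $M$ and $k$ in $\Sph^3$, the velocity of $c\cdot k$ is the image of $c'+\xi_{k'k^{-1}}$ under the action of $k$. This action preserves $g$ and $\distr$. Therefore, if
\begin{equation}\label{eq:k}
k'=-\eta(c')\,k,\qquad k(0)=1,
\end{equation}
then $c\cdot k$ is horizontal, with squared speed $\|c'\|^2-|\eta(c')|^2$. The next lemma is a form of the classical relation between the two kinds of geodesics on a principal bundle \cite[Chapter 11]{Montgomery}.

\begin{lemma}\label{l:untwist}
For all $p,q\in M$ there is $x\in\R^3$ such that $r_p(q\cdot e^x)^2+|x|^2\leq\dist_g(p,q)^2$.
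\end{lemma}
\begin{proof}
Let $c:[0,1]\to M$ be a minimizing Riemannian geodesic from $p$ to $q$. The Reeb fields are Killing, so $x=-\eta(c')$ is constant and $k(t)=e^{tx}$ solves \eqref{eq:k}. The horizontal curve $c\cdot k$ joins $p$ with $q\cdot e^x$, and its squared speed is $\dist_g(p,q)^2-|x|^2$.
\end{proof}

\subsection{The index inequality}
Until the end of Section~\ref{s:balanced} we fix a minimizing unit-speed geodesic $\gamma:[0,\ell]\to M$ from $p$ to $q\neq p$, with vertical momentum $v$. We set
\[
T=\gamma',\qquad \nu=|v|,\qquad \omega=\sqrt{1+\nu^2}.
\]
On vector fields along $\gamma$ a prime denotes the covariant derivative, so that $T'=2\phi_vT$.

\begin{definition}
A vector field $W$ along $\gamma$ is \emph{admissible} if $W(0)=0$, $g(W,T)=0$ and
\begin{equation}\label{eq:adm}
\big(\eta_\alpha(W)\big)'+2g(W,\phi_\alpha T)=0,\qquad\alpha=I,J,K.
\end{equation}
Its \emph{index} is
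\begin{equation}\label{eq:index}
\Ind(W)=\int_0^\ell\Big(\|W'\|^2-g(W',T)^2-R(W,T,T,W)+2g(W,\phi_vW')\Big)dt .
\end{equation}
\end{definition}

We use two families of admissible fields. The first consists of the sections, vanishing at $t=0$, of the bundle
\[
S=\spn\{T,\phi_\alpha T,\xi_\alpha\mid\alpha=I,J,K\}^\perp,
\]
which has rank $4d-4$. The second consists of the fields
\begin{equation}\label{eq:Wy}
W_y=\phi_{y'}T-2\xi_y,\qquad y:[0,\ell]\to\R^3,\quad y(0)=y'(0)=0.
\end{equation}
Taking sums, we see that every vector orthogonal to $T(\ell)$ is the final value of a smooth admissible field.

Let $N$ be either $M$ or the leaf of $q$. A \emph{lower support on $N$} is a smooth function $F$, defined near $q$ in $N$, such that $F\leq r_p$ and $F(q)=r_p(q)$. We denote by $\Hess F$ its Riemannian Hessian on $N$, at the point $q$.

\begin{lemma}[Index inequality]\label{l:index}
Let $F$ be a lower support on $N$. Then
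\begin{equation}\label{eq:dF}
d_qF=g(T(\ell)+\xi_v,\cdot)\quad\text{on }T_qN.
\end{equation}
Moreover, for any smooth admissible field $W$ with $W(\ell)\in T_qN$,
\begin{equation}\label{eq:hess}
\Hess F(W(\ell),W(\ell))\leq\Ind(W).
\end{equation}
\end{lemma}
\begin{proof}
Let $W$ be as in the statement, and put $c_s(t)=\exp_{\gamma(t)}(sW(t))$, where $\exp$ is the Riemannian exponential map. By \eqref{eq:sas}, the left-hand side of \eqref{eq:adm} is the derivative of $\eta_\alpha(\partial_tc_s)$ at $s=0$. Hence $\eta(\partial_tc_s)=O(s^2)$, and the solution $k_s$ of \eqref{eq:k} for $c_s$ satisfies $k_s=1+O(s^2)$. So $\gamma_s=c_s\cdot k_s$ is a smooth family of horizontal curves starting at $p$, with $\gamma_0=\gamma$ and variation field $W$. We have $\gamma_s(\ell)\in N$, because $N$ is totally geodesic and invariant under the action. If $L(s)$ is the length of $\gamma_s$, then for small $s$
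\begin{equation}\label{eq:touch}
L(s)\geq r_p(\gamma_s(\ell))\geq F(\gamma_s(\ell)),\qquad\text{with equalities at }s=0.
\end{equation}

Differentiating $\int_0^\ell\eta_v(\partial_t\gamma_s)\,dt=0$ we find, for all $s$,
\begin{equation}\label{eq:constraint}
0=\eta_v(\partial_s\gamma_s(\ell))+2\int_0^\ell g(\partial_s\gamma_s,\phi_v\partial_t\gamma_s)\,dt.
\end{equation}
At $s=0$ this gives $L'(0)=-\int_0^\ell g(W,T')\,dt=\eta_v(W(\ell))$. By \eqref{eq:touch}, formula \eqref{eq:dF} holds on all vectors of $T_qN$ orthogonal to $T(\ell)$. This proves \eqref{eq:dF} when $N$ is the leaf. When $N=M$, extend $\gamma$ beyond $\ell$. Then $F(\gamma(t))\leq t$ near $\ell$, with equality at $\ell$, so that $d_qF(T(\ell))=1$ as required.

Let $A=\nabla_s\partial_s\gamma_s|_{s=0}$, and note that $A(0)=0$ and $A(\ell)\in T_qN$. The Riemannian second variation formula reads
\[
L''(0)=\int_0^\ell\Big(\|W'\|^2-g(W',T)^2-R(W,T,T,W)+g(A',T)\Big)dt.
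\]
By \eqref{eq:sas} we have $g(\nabla_W\xi_v,W)=0$ and $(\nabla_W\phi_v)T=0$. Hence the derivative of \eqref{eq:constraint} at $s=0$ is
\[
0=\eta_v(A(\ell))+\int_0^\ell\Big(g(A,T')+2g(W,\phi_vW')\Big)dt.
\]
Adding the two formulas and using \eqref{eq:dF}, we obtain $L''(0)=\Ind(W)+d_qF(A(\ell))$. The second derivative of $F(\gamma_s(\ell))$ at $s=0$ is $\Hess F(W(\ell),W(\ell))+d_qF(A(\ell))$. Thus \eqref{eq:hess} follows from \eqref{eq:touch}.
\end{proof}

\begin{rmk}\label{r:H2}
Inequality \eqref{eq:hess} remains true for $W=W_y$ with $y$ in the Sobolev space $H^2$. Indeed $\Ind(W_y)$ is continuous in the $H^2$ norm, and $y$ is a limit of smooth functions with the same values and first derivatives at $0$ and $\ell$.
\end{rmk}

\subsection{The index form in the quaternionic directions}
Define a quadratic form on $\R^3$, depending on $t$, by
\[
\K_t(x)=R(\phi_xT,T,T,\phi_xT)|_{\gamma(t)}-|x|^2 .
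\]
By \eqref{eq:curv} it is \emph{traceless}. We will use no other information on it.

Choose a positive orthonormal basis $e_1,e_2,e_3$ of $\R^3$ with $v=\nu e_1$. We identify $(f,\zeta)\in\R\times\C$ with $fe_1+(\re\zeta)e_2+(\im\zeta)e_3$, so that $v\times(f,\zeta)=(0,i\nu\zeta)$. Write $\langle z,w\rangle=\re(z\bar w)$. For complex-valued $f,\zeta\in H^2([0,\ell])$ set
\begin{align*}
P(f)&=\int_0^\ell\Big(|f''|^2-4\omega^2|f'|^2\Big)dt,\\
Q(\zeta)&=\int_0^\ell\Big(|\zeta''|^2-6\nu\langle i\zeta',\zeta''\rangle+(8\nu^2-4)|\zeta'|^2-8\nu\langle i\zeta',\zeta\rangle\Big)dt.
\end{align*}
Both are unchanged when the argument is multiplied by a constant of modulus one.

\begin{lemma}\label{l:formula}
Let $y=(f,\zeta):[0,\ell]\to\R\times\C$ be of class $H^2$, with $y(0)=y'(0)=0$ and $y(\ell)\cdot y'(\ell)=0$. Then
\[
\Ind(W_y)=P(f)+Q(\zeta)-\int_0^\ell\K_t(y')\,dt.
\]
\end{lemma}
\begin{proof}
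Let $W=W_y$, $b=v\times y'$ and $a=y''-2b+2y$. From \eqref{eq:geodesic}, \eqref{eq:sas} and \eqref{eq:quat} we get, for constant $x$,
\begin{equation}\label{eq:frame}
(\phi_xT)'=\xi_x-2\phi_{v\times x}T-2(v\cdot x)T,\qquad (\xi_x)'=-\phi_xT.
\end{equation}
Therefore
\[
W'=\phi_aT-2(v\cdot y')T-\xi_{y'},\qquad \phi_vW=\phi_bT-(v\cdot y')T-2\xi_{v\times y}.
\]
Using \eqref{eq:curv} and $(v\times y)\cdot y'=-b\cdot y$, we obtain
\begin{align*}
\|W'\|^2-g(W',T)^2&=|a|^2+|y'|^2,\\
R(W,T,T,W)&=\K_t(y')+|y'|^2+4|y|^2,\\
2g(W,\phi_vW')=-2g(\phi_vW,W')&=-2a\cdot b-4(v\cdot y')^2+4b\cdot y.
\end{align*}
After expanding $a$, the integrand of \eqref{eq:index} becomes
\[
|y''|^2-6\,b\cdot y''+8|b|^2-4(v\cdot y')^2-8\,b\cdot y+4\,y\cdot y''-\K_t(y').
\]
The boundary conditions give $\int_0^\ell y\cdot y''dt=-\int_0^\ell|y'|^2dt$. We conclude by substituting $b=(0,i\nu\zeta')$ and $v\cdot y'=\nu f'$.
\end{proof}

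\begin{lemma}\label{l:phases}
Let $h\in H^2([0,\ell])$ be real-valued, with $h(0)=h(\ell)=0$. Then
\begin{align}
Q(e^{2i\nu t}h)&=P(h),\label{eq:phase2}\\
P(e^{i\nu t}h)+2Q(e^{i\nu t}h)&=\int_0^\ell\Big(3(h'')^2-(6\nu^2+12)(h')^2+(3\nu^4+4\nu^2)h^2\Big)dt.\label{eq:phase1}
\end{align}
\end{lemma}
\begin{proof}
For $\zeta=e^{ict}h$, with $c\in\R$, we have
\begin{align*}
|\zeta'|^2&=(h')^2+c^2h^2, & |\zeta''|^2&=(h''-c^2h)^2+4c^2(h')^2,\\
\langle i\zeta',\zeta\rangle&=-ch^2, & \langle i\zeta',\zeta''\rangle&=-chh''+c^3h^2+2c(h')^2.
\end{align*}
Since $\int_0^\ell hh''dt=-\int_0^\ell(h')^2dt$, it follows that
\begin{align*}
P(\zeta)&=\int_0^\ell\Big((h'')^2+(6c^2-4\omega^2)(h')^2+c^2(c^2-4\omega^2)h^2\Big)dt,\\
Q(\zeta)&=\int_0^\ell\Big((h'')^2+(6c^2-18c\nu+8\nu^2-4)(h')^2+c(c-2\nu)(c^2-4c\nu-4)h^2\Big)dt.
\end{align*}
Now take $c=2\nu$ and $c=\nu$.
\end{proof}

\section{Balanced variations and Hessian comparison}\label{s:balanced}

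\subsection{Cancellation of the curvature}

\begin{definition}
A pair $(f,\zeta)$ of complex-valued functions in $H^2([0,\ell])$ is \emph{balanced} if:
\begin{itemize}
\item[(i)] $f,f',\zeta,\zeta'$ vanish at $t=0$;
\item[(ii)] either $f(\ell)=\zeta(\ell)=0$, or $f'(\ell)=\zeta'(\ell)=0$;
\item[(iii)] $|f'(t)|=|\zeta'(t)|$ for all $t$.
\end{itemize}
Its \emph{associated fields} are $W_j=W_{y_j}$, for $j=1,\dots,4$, where
\[
y_1=(\re f,0),\qquad y_2=(\im f,0),\qquad y_3=(0,\zeta),\qquad y_4=(0,i\zeta).
\]
\end{definition}

\begin{lemma}\label{l:balanced}
Let $F$ be a lower support on $N$. Let $(f,\zeta)$ be a balanced pair such that $W_j(\ell)\in T_qN$ for all $j$. Then
\[
\sum_{j=1}^4\Hess F(W_j(\ell),W_j(\ell))\leq P(f)+2Q(\zeta).
\]
\end{lemma}
\begin{proof}
The vectors $y_3'$ and $y_4'$ lie in $\spn\{e_2,e_3\}$, are orthogonal, and have length $|\zeta'|$. Since $\K_t$ is traceless, (iii) gives
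\[
\sum_{j=1}^4\K_t(y_j')=|f'|^2\K_t(e_1)+|\zeta'|^2\big(\K_t(e_2)+\K_t(e_3)\big)=0.
\]
By (i) and (ii), Lemma~\ref{l:formula} applies to each $y_j$. Moreover $P(\re f)+P(\im f)=P(f)$ and $Q(i\zeta)=Q(\zeta)$. Hence $\sum_j\Ind(W_j)=P(f)+2Q(\zeta)$, and we apply Lemma~\ref{l:index} and Remark~\ref{r:H2}.
\end{proof}

\subsection{The vertical estimate}
The following proposition is the main step towards Theorems~\ref{t:main} and~\ref{t:cut}.

\begin{proposition}\label{p:vertical}
Assume that $\ell\omega\geq\pi$. Then any lower support $F$ on the leaf of $q$ satisfies
\[
\Hess F(\xi_v,\xi_v)\leq-\frac{\omega^3}{\pi}\,|v|^2.
\]
\end{proposition}
\begin{proof}
Let $\tau=\pi/\omega\leq\ell$. Put $h(t)=\sin^2(\omega t)$ on $[0,\tau]$ and $h(t)=0$ on $[\tau,\ell]$. Then $h\in H^2$, and $h,h'$ vanish at $0$ and at $\ell$. Define
\[
\zeta(t)=e^{2i\nu t}h(t),\qquad f(t)=h(t)+2i\nu\int_0^th(s)\,ds.
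\]
We have $\zeta'=e^{2i\nu t}f'$ and $f'(\ell)=0$, so the pair is balanced. Since $\zeta(\ell)=0$ and $f(\ell)=i\nu\tau$, the fields $W_1,W_3,W_4$ vanish at $\ell$, while $W_2(\ell)=-2\tau\xi_v$. Next,
\[
\int_0^\ell h^2dt=\frac{3\tau}8,\qquad\int_0^\ell(h')^2dt=\frac{\omega^2\tau}2,\qquad\int_0^\ell(h'')^2dt=2\omega^4\tau.
\]
Thus $P(h)=0$, and $Q(\zeta)=0$ by \eqref{eq:phase2}. Finally,
\[
P(f)=P(h)+4\nu^2\int_0^\ell\big((h')^2-4\omega^2h^2\big)dt=-4\nu^2\omega^2\tau.
\]
Lemma~\ref{l:balanced} yields $4\tau^2\Hess F(\xi_v,\xi_v)\leq-4\nu^2\omega^2\tau$, which is the statement.
\end{proof}

\subsection{The horizontal estimate}

\begin{proposition}\label{p:horizontal}
Assume that $\ell\nu\leq\pi$. Then any lower support $F$ on $M$ satisfies
\[
\sum_\alpha\Hess F(\phi_\alpha T,\phi_\alpha T)\leq\frac{12}\ell-\frac65\,\ell.
\]
\end{proposition}
\begin{proof}
Let $h(t)=t^2(t-\ell)/\ell^2$ and $f=\zeta=e^{i\nu(t-\ell)}h$. This pair is balanced, with $f(\ell)=0$ and $f'(\ell)=1$. The final values of its associated fields are $\phi_{e_1}T$, $0$, $\phi_{e_2}T$ and $\phi_{e_3}T$. We have
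\[
\int_0^\ell h^2dt=\frac{\ell^3}{105},\qquad\int_0^\ell(h')^2dt=\frac{2\ell}{15},\qquad\int_0^\ell(h'')^2dt=\frac4\ell.
\]
By Lemma~\ref{l:balanced}, formula \eqref{eq:phase1} and the bound $\nu^2\ell^2<10$, the sum in the statement is at most
\[
\frac{12}\ell-(6\nu^2+12)\frac{2\ell}{15}+(3\nu^2+4)\frac{10\,\ell}{105}=\frac{12}\ell-\Big(\frac{18}{35}\nu^2+\frac{128}{105}\Big)\ell\leq\frac{12}\ell-\frac65\,\ell.\qedhere
\]
\end{proof}

\section{Proof of the results}\label{s:proofs}

\subsection{Proof of Theorems~\ref{t:main} and~\ref{t:cut}}
Fix $p,q\in M$, and assume first that $p$ is not in the leaf of $q$. For $a\geq0$ define
\begin{equation}\label{eq:Lambda}
\Lambda(a)=\min_{x\in\R^3}\sqrt{r_p(q\cdot e^x)^2+(a+|x|)^2}.
\end{equation}
The minimum exists, and $\Lambda(a)\geq a$. The function $\Lambda$ is $1$-Lipschitz, being a minimum of $1$-Lipschitz functions of $a$. By Lemma~\ref{l:untwist} we have $\Lambda(0)\leq\dist_g(p,q)$, and so
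\begin{equation}\label{eq:Lambdabound}
\Lambda(a)\leq\dist_g(p,q)+a\leq\pi+a.
\end{equation}

\begin{lemma}\label{l:dichotomy}
If $\Lambda(a)>\pi$, then $\Lambda(a)^2=r_p(q)^2+a^2$.
\end{lemma}
\begin{proof}
Write $\Lambda=\Lambda(a)$, and suppose by contradiction that the minimum in \eqref{eq:Lambda} is attained at some $x\neq0$. Set
\[
q_*=q\cdot e^x,\qquad \ell=r_p(q_*),\qquad b=a+|x|,\qquad u=x/|x|,
\]
so that $\Lambda^2=\ell^2+b^2$. Since $p$ is not in the leaf, $\ell>0$. Hence $b<\Lambda\leq\pi+a$, that is $0<|x|<\pi$. It follows that $z\mapsto q\cdot e^z$ maps a neighborhood of $x$ diffeomorphically onto a neighborhood of $q_*$ in the leaf. There we define the smooth function
\[
F(q\cdot e^z)=\sqrt{\Lambda^2-(a+|z|)^2}.
\]
By \eqref{eq:Lambda}, $F\leq r_p$, with equality at $q_*$. So $F$ is a lower support on the leaf, for any minimizing geodesic from $p$ to $q_*$. Choose one, and let $v$ be its vertical momentum.

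In $\Sph^3$, the number $|z|$ is the distance from $1$ to $e^z$. Thus the gradient of $|z|$ at $q_*$ is $\xi_u$, the velocity of the Riemannian geodesic $s\mapsto q\cdot e^{x+su}$. Along this geodesic $F=\sqrt{\Lambda^2-(b+s)^2}$. Therefore the gradient of $F$ at $q_*$ is $-(b/\ell)\xi_u$, and
\[
\Hess F(\xi_u,\xi_u)=-\Lambda^2/\ell^3.
\]
From \eqref{eq:dF} we obtain $v=-(b/\ell)u\neq0$, and then $\omega=\Lambda/\ell$. In particular $\ell\omega=\Lambda>\pi$, and Proposition~\ref{p:vertical} gives
\[
-\frac{\Lambda^2}{\ell^3}=\Hess F(\xi_u,\xi_u)\leq-\frac{\omega^3}\pi=-\frac{\Lambda^3}{\pi\ell^3}.
\]
This means that $\Lambda\leq\pi$, a contradiction. Hence the minimum is attained at $x=0$.
\end{proof}

The set $\{a\geq0\mid\Lambda(a)\leq\pi\}$ is compact, and it contains $0$ by \eqref{eq:Lambdabound}. Let $a_0$ be its largest element. By continuity $\Lambda(a_0)=\pi$. Lemma~\ref{l:dichotomy} applies to every $a>a_0$, and letting $a\to a_0$ we find
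\[
\pi^2=r_p(q)^2+a_0^2.
\]
Thus $r_p(q)\leq\pi$ and $a_0=\psi_p(q)$. Now \eqref{eq:Lambdabound}, at $a=a_0$, reads
\[
\psi_p(q)\geq\pi-\dist_g(p,q)\geq0,
\]
and squaring gives \eqref{eq:main}. Furthermore, \eqref{eq:Lambda} at $a=a_0$ gives, for all $x\in\R^3$,
\[
\pi^2-r_p(q\cdot e^x)^2\leq\big(\psi_p(q)+|x|\big)^2.
\]
The complement of a leaf is dense and $\dist$ is continuous, so these inequalities extend to all $p,q\in M$. This proves Theorem~\ref{t:main}, and shows that $\psi_p(q\cdot e^x)\leq\psi_p(q)+|x|$. Exchanging $q$ and $q\cdot e^x$ we obtain \eqref{eq:lip}.

Finally, let $\gamma:[0,\ell]\to M$ be a minimizing unit-speed geodesic from $p$, with vertical momentum $v$, and let $0<t<\ell$. Then $t<\pi$ and $\gamma(t)\in\Sigma_p$. At $\gamma(t)$, formula \eqref{eq:dF} with $F=r_p$ gives $dr_p(\xi_x)=v\cdot x$. Differentiating \eqref{eq:lip} at this point, we get
\[
\frac{t\,|v|}{\sqrt{\pi^2-t^2}}\leq1,\qquad\text{that is}\qquad t^2(1+|v|^2)\leq\pi^2.
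\]
Letting $t\to\ell$ completes the proof of Theorem~\ref{t:cut}.\qed

\subsection{Proof of Theorem~\ref{t:gap}}
(i) On the unit sphere $\diam(M)=\pi$, by Theorem~\ref{t:main} and $\dist\geq\dist_g$. Assume that $(M,g)$ is not the unit sphere. Let $n=4d+3$, let $D$ be the Riemannian diameter, and let $\lambda_1$ be the first positive eigenvalue of the Riemannian Laplacian. Then
\begin{equation}\label{eq:spectral}
\lambda_1\geq2(n+1).
\end{equation}
This bound is known (see \cite[Section 1]{NS}), and we recall the argument. Write $\lambda_1=\mu(\mu+n-1)$ with $\mu>0$. The Lichnerowicz--Obata theorem \cite{Obata} gives $\lambda_1>n$, that is $\mu>1$. An eigenfunction extends to a harmonic function $w$ on the cone, homogeneous of degree $\mu$. On a K\"ahler cone with non-negative Ricci curvature, a homogeneous harmonic function of degree $\mu\in(1,2)$ is pluriharmonic \cite[Theorem 2.14]{HS}. So, if $\mu<2$, the Hessian of $w$ changes sign under each of the complex structures $I$, $J$ and $K=IJ$, and hence it vanishes. Then $\|\nabla w\|$ is a non-zero constant, which is impossible for $\mu>1$. This proves \eqref{eq:spectral}.

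Since $\Ric=(n-1)g$, Cheng's comparison theorem \cite{Cheng} states that $\lambda_1$ is at most the first Dirichlet eigenvalue of a ball of radius $D/2$ in the unit sphere $\Sph^n$. Let $\rho$ be the distance from a point of $\Sph^n$. The function $(n+1)\cos^2\rho-1$ is an eigenfunction with eigenvalue $2(n+1)$. It is positive on the ball of radius $\rho_0=\arccos(1/\sqrt{n+1})$ and vanishes on its boundary, so $2(n+1)$ is the first Dirichlet eigenvalue of this ball. Larger balls have strictly smaller first eigenvalue, and \eqref{eq:spectral} forces $D\leq2\rho_0$. Thus
\[
\pi-D\geq2\arcsin\frac1{\sqrt{4d+4}}>\frac1{\sqrt{d+1}}.
\]
By Theorem~\ref{t:main}, $\diam(M)^2\leq\pi^2-(\pi-D)^2<\pi^2-1/(d+1)$.

(ii) Let $q_*$ be a minimum point of $r_p$ on the leaf of $q$, and let $\ell=r_p(q_*)$. We claim that $\ell\leq\pi/2$. This is the counterpart of the known diameter bound for positive quaternionic K\"ahler manifolds (see \cite{KLZ}). We may assume $\ell>0$. The constant $F=\ell$ is a lower support on the leaf, so by \eqref{eq:dF} a minimizer from $p$ to $q_*$ has $v=0$. Lemma~\ref{l:balanced}, with $f=\zeta=1-\cos(\pi t/\ell)$, gives
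\[
0\leq3\int_0^\ell\big((f'')^2-4(f')^2\big)dt=\frac{3\pi^2}{2\ell}\Big(\frac{\pi^2}{\ell^2}-4\Big).
\]
This proves the claim, and therefore $\psi_p(q_*)\geq\sqrt3\,\pi/2$.

Write $q_*=q\cdot k$, and let $\Gamma\subset\Sph^3$ be the stabilizer of $q$, a non-trivial finite group. The quaternion $\sum_{\sigma\in\Gamma}\sigma$ is unchanged under multiplication by elements of $\Gamma$, so it is zero. Hence $\re(\sigma k)\geq0$ for some $\sigma\in\Gamma$. Then $\sigma k=e^x$ with $|x|\leq\pi/2$, and $q_*=q\cdot e^x$. By \eqref{eq:lip} we have $\psi_p(q)\geq(\sqrt3-1)\pi/2$, that is $\dist(p,q)^2\leq\sqrt3\,\pi^2/2$.\qed

\subsection{Proof of Theorem~\ref{t:lapl}}
Let $q\in\Sigma_p$ and let $\gamma:[0,\ell]\to M$ be a minimizing unit-speed geodesic from $p$ to $q$. We use the notation of Section~\ref{s:index}, with the lower support $F=r_p$ on $M$. Since $r_p\leq\pi$ and $d_qr_p\neq0$, we have $\ell<\pi$. The fields $\xi_\alpha$ are divergence-free and $\nabla_{\xi_\alpha}\xi_\alpha=0$, so $\Delta r_p(q)$ is the trace of $\Hess r_p$ on
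\[
\distr_q=\R T\oplus\spn\{\phi_IT,\phi_JT,\phi_KT\}\oplus S.
\]
We estimate the three contributions.

Differentiating $r_p(\gamma(t))=t$ twice gives $\Hess r_p(T,T)=-2\,dr_p(\phi_vT)$, which is zero by \eqref{eq:dF}.

Theorem~\ref{t:cut} gives $\ell\nu\leq\pi$. By Proposition~\ref{p:horizontal}, the second summand contributes at most $12/\ell-6\ell/5$.

The bundle $S$ is parallel along $\gamma$ by \eqref{eq:geodesic} and \eqref{eq:frame}, and it is $\phi_v$-invariant by \eqref{eq:quat}. Hence it has an orthonormal frame $E_1,\dots,E_{4d-4}$ with $E_j'=\phi_vE_j$. For $h(t)=\sin t/\sin\ell$, formula \eqref{eq:index} gives
\[
\Ind(hE_j)=\int_0^\ell\Big((h')^2-\nu^2h^2-h^2R(E_j,T,T,E_j)\Big)dt.
\]
By \eqref{eq:curv}, $\sum_jR(E_j,T,T,E_j)=\Ric(T,T)-6=4d-4$. Lemma~\ref{l:index} then bounds the contribution of $S$ by
\[
(4d-4)\int_0^\ell\big((h')^2-h^2\big)dt=(4d-4)\cot\ell.
\]
Adding up, we obtain the first inequality of the theorem. The second follows from $\cot\ell\leq1/\ell$.\qed

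\subsection{Proof of Corollary~\ref{c:mcp}}
The deduction is standard, see \cite{BR-BE}. On $\Sigma_p$ consider the vector field $X=-r_p\grad r_p$. By Theorem~\ref{t:lapl},
\[
\dive_{\vol}X=-1-r_p\Delta r_p\geq-(4d+9).
\]
By \eqref{eq:dF}, minimizers from $p$ are integral curves of $\grad r_p$. So the flow $\Phi_s$ of $X$ is defined on $\Sigma_p$ for all $s\geq0$, and it sends $q$ to the $e^{-s}$-intermediate point of the minimizer from $p$ to $q$. The map $\Phi_s$ is injective, with Jacobian at least $e^{-(4d+9)s}$. Taking $t=e^{-s}$, and recalling that $\Sigma_p$ has full measure, we get
\[
\vol(A_t)\geq\vol\big(\Phi_s(A\cap\Sigma_p)\big)\geq t^{4d+9}\vol(A),
\]
as required.\qed

\end{document}
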